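# Categorical absorption for hereditary orders from one chain of lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Baumann's absorption and deformation absorption theorems for a hereditary order on a curve. The local lattices of the order form a chain. One formula for the homomorphisms between members of this chain gives the semiorthogonality statements, and generation is read off from the chain. Apart from basic homological algebra, the only input is Tsen's theorem. The proof works in every characteristic.

## 1. The theorem and earlier proofs

Let $k$ be an algebraically closed field, $C$ a smooth connected quasi-projective curve over $k$ with function field $K$, and $o\in C$ a closed point. Let $\mathcal A$ be a hereditary order on $C$ that is Azumaya away from $o$. Thus $\mathcal A$ is a coherent torsion-free $\mathcal O_C$-algebra, $\mathcal A_K$ is central simple over $K$, and every right ideal of every stalk $\mathcal A_p$ is projective. All modules are right modules. Put

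$$\mathcal A(p)=\mathcal A_p\otimes k(p),\qquad \Lambda=\mathcal A(o),\qquad \mathsf T=\mathsf D^b(\operatorname{coh}\mathcal A).$$

The ramification index $r$ at $o$ is the number of isomorphism classes of simple $\Lambda$-modules. We denote these modules by $S_j$, $j\in\mathbb Z/r$, in the usual cyclic order, which is constructed in §2. Let $E_j\in\mathsf T$ be the pushforward of $S_j$.

Following [KS], an object $S$ is a *$\mathbb P^{\infty,2}$-object* if $\operatorname{Ext}^\bullet(S,S)=k[\theta]$ with $\deg\theta=2$ and $\operatorname{hocolim}(S\xrightarrow{\theta}S[2]\xrightarrow{\theta}\cdots)=0$.

**Theorem.** *The following hold for every $i$.*

**(A)** *The sequence $S_{i+1},\dots,S_{i+r-1}$ is a semiorthogonal sequence of $\mathbb P^{\infty,2}$-objects. Let $\mathsf S_i$ be the triangulated subcategory it generates. The projective cover $P_i$ and the injective hull $I_i$ of $S_i$ are exceptional, and*

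$$\mathsf D^b(\Lambda)=\langle \mathsf S_i,P_i\rangle=\langle I_i,\mathsf S_i\rangle .$$

*In particular $\mathsf S_i$ absorbs singularities: it is admissible, and both of its orthogonals are smooth and proper.*

**(B)** *The sequence $E_{i+1},\dots,E_{i+r-1}$ is exceptional. There are subcategories $\mathsf D_j\subset\mathsf T$, $j\in\mathbb Z/r$, and $C$-linear semiorthogonal decompositions*

$$\mathsf T=\langle E_{i+1},\dots,E_{i+r-1},\mathsf D_i\rangle=\langle \mathsf D_{i+1},E_{i+1},\dots,E_{i+r-1}\rangle .$$

*All components are admissible in $\mathsf T$, so the decompositions are strong. The category $\mathsf D_i$ is $C$-linearly equivalent to $\mathsf D^b(C)$, hence smooth and proper over $\mathsf D^b(C)$. Its fibre over any $p\in C$ is equivalent to $\mathsf D^b(k(p))$. This fibre equals ${}^\perp\mathsf S_i$ for $p=o$, and $\mathsf D^b(\mathcal A(p))$ otherwise.*

This contains Theorems A and B of Baumann [Ba] in their detailed forms, Theorems 4.7 and 4.11, which are stated in characteristic zero. The general base change theorem in the appendix of [Ba] is a separate result, which we neither use nor reprove.

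### Earlier proofs

I know of three routes to the decomposition of $\mathsf T$.

1. **Absorption.** Baumann [Ba] starts from the block normal form of hereditary orders and identifies $\Lambda$, up to Morita equivalence, with a cyclic quiver algebra. He obtains the exceptional sequence by adapting the deformation argument of Kuznetsov–Shinder [KS]. He identifies its complement through a classification of maximal overorders.

2. **Root stacks.** The Chan–Ingalls equivalence [CI] transports the decomposition of a root stack, due to Ishii–Ueda [IU] and Bergh–Lunts–Schnürer [BLS]. On that side, both decompositions in (B) and their periodicity appear in Bodzenta–Donovan [BD]. See [Zh] and [GLO] for other treatments.

3. **Minors.** The most direct earlier argument I know is in Burban's proof of [Bu, Theorem 3.12], written for curves of genus zero over any field. It uses the normal form over complete local rings, the existence of a module with prescribed completed stalks, a Morita classification of maximal orders, and the localization theorems for minors [BDG]. It does not treat (A) or the fibres.

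### What is new

The contribution is the proof, which derives (A) and (B) from the same chain of lattices. It needs no normal form, completion, Morita reduction, overorders, stacks, localization theory or deformation argument. One generation argument gives both decompositions in (B). Admissibility of $\mathsf D_i$ and periodicity then follow at once, without Serre duality.

Several ingredients are familiar. The chain property in Lemma 1 belongs to the classical theory of hereditary orders [Ha], [Re, §39], and we prove it directly from the definition. The embedding of $\mathsf D^b(C)$ is the one used in [Bu]. Filtering by objects of rank one is standard for weighted projective lines [GL].

We use two elementary facts about triangulated categories [Bo].

* **(F1)** In a semiorthogonal decomposition $\langle\mathsf A,\mathsf B\rangle$, the subcategory $\mathsf A=\mathsf B^\perp$ is left admissible and $\mathsf B={}^\perp\mathsf A$ is right admissible.
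* **(F2)** An exceptional object $E$ generates a copy of $\mathsf D^b(k)$. This copy is admissible if $\operatorname{Ext}^\bullet(E,M)$ and $\operatorname{Ext}^\bullet(M,E)$ are finite-dimensional for all $M$.

## 2. The chain of lattices

By Tsen's theorem, $\mathcal A_K\cong\operatorname{Mat}_n(K)$. Let $V$ be a minimal right ideal, so that $\dim_KV=n$ and $\operatorname{End}_{\mathcal A_K}V=K$.

A *lattice* is a nonzero coherent $\mathcal A$-submodule of the constant sheaf $V$. For a closed point $p$, a *$p$-lattice* is a nonzero finitely generated $\mathcal A_p$-submodule of $V$. Every $p$-lattice spans $V$ over $K$. Hence every homomorphism between $p$-lattices is multiplication by an element of $K$.

**Lemma 1.** *Let $t$ be a uniformizer at $p$. The $p$-lattices are projective and form a single chain $\cdots\supsetneq L_0\supsetneq L_1\supsetneq\cdots$. There is an integer $r_p\ge1$ with $tL_j=L_{j+r_p}$ for all $j$. If $p\neq o$, then $r_p=1$.*

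*Proof.* Clearing denominators identifies a $p$-lattice $L$ with a right ideal of $\mathcal A_p$, so $L$ is projective. Nakayama's lemma gives $tL\subsetneq L$, so $\operatorname{End}L=\mathcal O_{C,p}$.

Let $L,L'$ be $p$-lattices and put $M=L+L'$. The surjection $L\oplus L'\to M$ splits. So $1=x+y$ for some $x,y\in\operatorname{End}M=\mathcal O_{C,p}$ with $xM\subset L$ and $yM\subset L'$. One of $x,y$ is a unit, so $M=L$ or $M=L'$. Thus the $p$-lattices are totally ordered.

The chain has no ends. Its intervals are finite, because the quotient of two nested $p$-lattices has finite length. It is therefore indexed by $\mathbb Z$, and the order-preserving bijection $L\mapsto tL$ is a shift.

If $p\ne o$, then $L/tL$ is an $n$-dimensional module over $\mathcal A(p)\cong\operatorname{Mat}_n(k)$. It is therefore simple, and $r_p=1$. ∎

From now on $t$ and $L_j$ refer to the point $o$. We write $r$ for $r_o$, and check at the end of this section that it is the ramification index. Congruences are modulo $r$.

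Fix a lattice $\mathcal N$, for example $v\mathcal A$ with $0\ne v\in V$. Let $\mathcal L_j$ be the lattice that equals $\mathcal N$ away from $o$ and has stalk $L_j$ at $o$. Explicitly, it is the kernel of the map from $\mathcal N(mo)$ to the skyscraper $t^{-m}\mathcal N_o/L_j$, for $m\gg0$. Then $\mathcal L_{j+r}=\mathcal L_j(-o)$.

Put $S_j=L_j/L_{j+1}$. This is a simple $\Lambda$-module, and multiplication by $t$ gives $S_j\cong S_{j+r}$. For every divisor $Z$ on $C$, its pushforward $E_j$ fits into an exact sequence

$$0\to\mathcal L_{j+1}(Z)\to\mathcal L_j(Z)\to E_j\to0. \tag{1}$$

**Lemma 2.**

* (a) *Given $i$, every lattice has the form $\mathcal L_j(Z)$ with $i<j\le i+r$.*
* (b) *The lattices generate $\mathsf T$ as a triangulated category.*
* (c) *Every simple $\Lambda$-module is isomorphic to some $S_j$.*

*Proof.* (a) A lattice agrees with $\mathcal N$ at all but finitely many points. By Lemma 1, its stalk at $o$ is some $L_j$, and its stalk at a closed point $p\neq o$ is a scalar multiple of $\mathcal N_p$. So it equals some $\mathcal L_j(Z)$. Now use $\mathcal L_{j+r}=\mathcal L_j(-o)$.

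(b) A torsion-free coherent module $M$ embeds in $M_K\cong V^m$. The submodules $M\cap V^s$, $0\le s\le m$, filter it with lattices as quotients. An arbitrary coherent module is a quotient of $F\otimes\mathcal A$ for some vector bundle $F$. Both $F\otimes\mathcal A$ and the kernel are torsion-free.

(c) A simple module $S$ is a quotient of $\mathcal A_o$, which is filtered by $o$-lattices as in (b). The first step of the filtration with nonzero image in $S$ gives a surjection $L_j\to S$. Its kernel is the unique maximal submodule $L_{j+1}$. ∎

Write $\mathcal H(M,N)=R\mathcal Hom_{\mathcal A}(M,N)$, a complex of sheaves on $C$.

**Lemma 3.** *For all integers $a,b$,*

$$\mathcal H(\mathcal L_a,\mathcal L_b)=\mathcal O_C\!\left(\left\lfloor\tfrac{a-b}{r}\right\rfloor o\right). \tag{2}$$

*Consequently,*

$$\mathcal H(\mathcal L_a,E_b)=\begin{cases}k(o)&b\equiv a,\\0&\text{otherwise,}\end{cases}\qquad
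\mathcal H(E_a,\mathcal L_b)=\begin{cases}k(o)[-1]&b\equiv a+1,\\0&\text{otherwise.}\end{cases} \tag{3}$$

*Proof.* Since $\mathcal L_a$ is locally projective, $\mathcal H(\mathcal L_a,\mathcal L_b)$ is the sheaf of rational functions $f$ with $f\mathcal L_a\subset\mathcal L_b$. Away from $o$ this is $\mathcal O_C$. At $o$, the lattice $t^mL_a=L_{a+mr}$ lies in $L_b$ exactly when $-m\le(a-b)/r$. This proves (2).

By (1), the complexes $\mathcal H(\mathcal L_a,E_b)$ and $\mathcal H(E_a,\mathcal L_b)[1]$ are the cokernels of the inclusions

$$\mathcal H(\mathcal L_a,\mathcal L_{b+1})\subset\mathcal H(\mathcal L_a,\mathcal L_b)\qquad\text{and}\qquad\mathcal H(\mathcal L_a,\mathcal L_b)\subset\mathcal H(\mathcal L_{a+1},\mathcal L_b).$$

The floor in (2) jumps by one when $b\equiv a$ in the first case and when $b\equiv a+1$ in the second. Otherwise it does not change. ∎

By (3), $S_a\cong S_b$ only if $a\equiv b$. Together with Lemma 2(c), this shows that $\Lambda$ has exactly $r$ simple modules.

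These conventions agree with those of [Ba]. The distinct rows of the block normal form used there make up one period of our chain, in the same order.

## 3. Proof of (A)

**The two decompositions.** The $\Lambda$-module $P_j=L_j/tL_j=L_j/L_{j+r}$ is projective. Its unique composition series has factors $S_j,\dots,S_{j+r-1}$, from the top. So $P_j$ is the projective cover of $S_j$, and it contains each simple module exactly once.

Since $k$ is algebraically closed, composition multiplicities satisfy

$$\dim\operatorname{Hom}(P_j,M)=[M:S_j]=\dim\operatorname{Hom}(M,I_j).$$

In particular $[I_i:S_j]=[P_j:S_i]=1$, so $I_i$ also contains each simple module exactly once. The same formula shows that the projective $P_i$ and the injective $I_i$ are exceptional, with $P_i\in{}^\perp\mathsf S_i$ and $I_i\in\mathsf S_i^\perp$.

A triangulated subcategory containing $\mathsf S_i$ and one of $P_i,I_i$ contains the one remaining composition factor $S_i$. It then contains all simple modules, so it is $\mathsf D^b(\Lambda)$. This proves both decompositions. By (F1) and (F2), $\mathsf S_i$ is admissible and both its orthogonals are copies of $\mathsf D^b(k)$, which is smooth and proper.

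**The simple modules.** The sequence in (A) is empty if $r=1$, so let $r\ge2$. The inclusion $L_{a+1}\subset L_a$ induces an exact sequence

$$0\to S_{a+r}\to P_{a+1}\to P_a\to S_a\to0 .$$

Since $S_{a+r}\cong S_a$, splicing gives a 2-periodic projective resolution of $S_a$, with $P_a$ in even degrees and $P_{a+1}$ in odd degrees. Hence $\operatorname{Ext}^\bullet_\Lambda(S_a,S_b)=0$ unless $b\equiv a$ or $b\equiv a+1$. This gives semiorthogonality, because

$$i<b<a<i+r\quad\Longrightarrow\quad b\not\equiv a\ \text{ and }\ b\not\equiv a+1. \tag{4}$$

Applying $\operatorname{Hom}(-,S_a)$ to the resolution gives $k$ in each even degree $\geq 0$, and $0$ in odd degrees. Let $\theta$ be the class of the periodicity map of the resolution. Then $\theta^m$ is represented by the surjection $P_a\to S_a$ in degree $2m$, so it is nonzero. Thus $\operatorname{Ext}^\bullet_\Lambda(S_a,S_a)=k[\theta]$.

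Finally, the homotopy colimit vanishes, since its $q$-th cohomology is $\varinjlim_m H^q(S_a[2m])=0$. ∎

## 4. Proof of (B)

Tensor products of complexes are derived and taken over $\mathcal O_C$ unless indicated. Any $F,G\in\mathsf D^b(C)$ are perfect, so tensor–Hom adjunction gives

$$R\operatorname{Hom}_{\mathcal A}(F\otimes M,\,G\otimes N)\cong R\operatorname{Hom}_C\bigl(F,\,G\otimes\mathcal H(M,N)\bigr)\qquad(M,N\in\mathsf T). \tag{5}$$

**The components.** By (2), the natural map $\mathcal O_C\to\mathcal H(\mathcal L_j,\mathcal L_j)$ is an isomorphism. So by (5) the $C$-linear functor

$$\mathsf D^b(C)\to\mathsf T,\qquad F\mapsto F\otimes\mathcal L_j,$$

is fully faithful. Let $\mathsf D_j$ be its essential image, which depends only on $j$ modulo $r$. The functor is defined on complexes, so the equivalence also holds for the natural dg enhancements. Thus $\mathsf D_j$, like $\mathsf D^b(C)$ itself, is smooth and proper over $\mathsf D^b(C)$.

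Each $\langle E_j\rangle$ is also $C$-linear, because $F\otimes E_j\cong(F\otimes k(o))\otimes_kE_j$ is a finite sum of shifts of $E_j$.

**Semiorthogonality.** There is nothing to prove if $r=1$, so let $r\ge2$. Sequence (1) gives a triangle

$$\mathcal H(E_a,E_b)\to\mathcal H(\mathcal L_a,E_b)\to\mathcal H(\mathcal L_{a+1},E_b).$$

By (3), $\mathcal H(E_a,E_a)=k(o)$, and $\mathcal H(E_a,E_b)=0$ unless $b\equiv a$ or $b\equiv a+1$. By (4), the sequence $E_{i+1},\dots,E_{i+r-1}$ is exceptional. Let $\mathsf E_i$ be the subcategory it generates, with $\mathsf E_i=0$ if $r=1$.

For $j\not\equiv i$, formula (3) gives $\mathcal H(\mathcal L_i,E_j)=0=\mathcal H(E_j,\mathcal L_{i+1})$. By (5), the pairs $(\mathsf E_i,\mathsf D_i)$ and $(\mathsf D_{i+1},\mathsf E_i)$ are semiorthogonal.

**Generation.** For any divisor $Z$, consider the chain

$$\mathcal L_{i+1}(Z)\supset\mathcal L_{i+2}(Z)\supset\dots\supset\mathcal L_{i+r}(Z).$$

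Its first term lies in $\mathsf D_{i+1}$, its last term lies in $\mathsf D_i$, and its successive quotients lie in $\mathsf E_i$. So $\mathsf E_i$, together with either $\mathsf D_i$ or $\mathsf D_{i+1}$, generates every term. By Lemma 2, every lattice is such a term, and the lattices generate $\mathsf T$. Hence

$$\mathsf T=\langle\mathsf E_i,\mathsf D_i\rangle=\langle\mathsf D_{i+1},\mathsf E_i\rangle\qquad\text{for all }i. \tag{6}$$

**Admissibility.** Each $\mathsf D_i$ and each $\mathsf E_i$ occurs in (6) both as a left component and as a right component. So they are admissible by (F1).

By (3) and (5), $\operatorname{Ext}^\bullet(E_j,M)$ and $\operatorname{Ext}^\bullet(M,E_j)$ are finite-dimensional when $M$ is a lattice, and hence for all $M\in\mathsf T$. So the components $\langle E_j\rangle$ are admissible by (F2).

**Fibres.** We recall the definition of the fibre of $\mathsf D_i$ over $p$ from [Ku, §5] and [Ba, Appendix A]. Take the smallest triangulated subcategory of $\mathsf D(\operatorname{Mod}\mathcal A(p))$ that is closed under direct sums and contains the derived restrictions of the objects of $\mathsf D_i$, all of which are perfect. The fibre is its intersection with $\mathsf D^b(\mathcal A(p))$.

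Put $Q=\mathcal L_i\otimes k(p)$. If $p=o$, then $Q=P_i$. Otherwise $Q$ is the simple module over $\mathcal A(p)\cong\operatorname{Mat}_n(k(p))$. In both cases $Q$ is finitely generated and projective, with $\operatorname{End}Q=k(p)$.

The restriction of $F\otimes\mathcal L_i$ is $(F\otimes k(p))\otimes_{k(p)}Q$. So the subcategory in the definition consists of all direct sums of shifts of $Q$, and the fibre consists of the finite ones. The fibre is therefore $\langle Q\rangle\simeq\mathsf D^b(k(p))$. For $p=o$ this is ${}^\perp\mathsf S_i$, by (A). For $p\ne o$ it is all of $\mathsf D^b(\mathcal A(p))$. ∎

## 5. Two consequences

**Periodicity** ([Ba, Theorem 4.16]). The right dual of a decomposition $\langle\mathsf A,\mathsf B\rangle$ is $\langle\mathsf B,{}^\perp\mathsf B\rangle$. By (6), successive right duals are

$$\langle\mathsf E_i,\mathsf D_i\rangle,\quad\langle\mathsf D_i,\mathsf E_{i-1}\rangle,\quad\langle\mathsf E_{i-1},\mathsf D_{i-1}\rangle,\quad\dots$$

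So the decomposition is $2r$-periodic, whether or not $C$ is projective.

**Overorders** ([Ba, Lemma 4.14]). The sheaf $\mathcal B_i=\mathcal End_{\mathcal O_C}(\mathcal L_i)^{\mathrm{op}}\subset\mathcal A_K$ is an Azumaya, hence maximal, order containing $\mathcal A$. Its coherent modules are exactly the modules $F\otimes\mathcal L_i$ with $F\in\operatorname{coh}C$. So $\mathsf D_i$ is the image of $\mathsf D^b(\operatorname{coh}\mathcal B_i)$ under restriction of scalars, which is Baumann's description of this component.
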